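\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\etal}{\emph{et al.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Self-Approaching Graphs Are Hard to Recognize in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A path is \emph{self-approaching} if a point travelling along it never moves away from any point that it has yet to visit. It has \emph{increasing chords} if this holds in both directions. A straight-line drawing of a graph has one of these properties if every ordered pair of vertices is joined by such a path. Alamdari, Chan, Grant, Lubiw and Pathak proved that finding such a path is NP-hard in $\mathbb{R}^3$. They left open the planar case and the recognition of whole drawings.

We show that:
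(1) deciding whether a drawing in $\mathbb{R}^2$ contains a self-approaching, or an increasing-chord, $st$-path is NP-complete, even for crossing-free drawings on a grid of polynomial size;
(2) recognizing self-approaching, or increasing-chord, drawings in $\mathbb{R}^2$ is NP-complete, even on a grid of polynomial size;
(3) a polygonal path in $\mathbb{R}^3$ can be tested in optimal $O(n\log n)$ time;
(4) any $n$ points in the plane have an increasing-chord network with at most $6n\ln n$ edges and no Steiner points.
\end{abstract}

\section{Introduction}

A curve is \emph{self-approaching} if $|b-c|\le |a-c|$ whenever $a,b,c$ occur on it in this order. It has \emph{increasing chords} if its reverse is self-approaching too. Such curves make steady progress, and they are short: the length is at most $5.34$ times the distance between the endpoints in the first case~\cite{IKL}, and at most $2\pi/3$ times that distance in the second~\cite{Rote}.

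Alamdari \etal~\cite{ACGLP} carried these notions over to straight-line drawings of graphs, in which edges may cross. A drawing is \emph{self-approaching} (\emph{increasing-chord}) if it contains a path of that kind from every vertex to every other. The first open problem of their paper asks whether such drawings in the plane can be recognized in polynomial time, or whether the problem is NP-complete. Our main result is that it is NP-complete, for both properties.

We start with a single path. In $\mathbb{R}^3$, Alamdari \etal\ test a path in $O(n\log^2 n/\log\log n)$ time and prove an $\Omega(n\log n)$ lower bound. Section~\ref{sec:test} closes this gap.

Next we look for a path between two given vertices. Alamdari \etal\ showed that this is NP-hard in $\mathbb{R}^3$. In Section~\ref{sec:paths} we prove NP-completeness in the plane, even when no two edges cross and the coordinates are polynomially bounded integers.

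This does not yet make recognition hard, since a drawing in which one pair is difficult may fail at another pair for a trivial reason. In Section~\ref{sec:recognition} we connect all the other pairs without helping the difficult one, which proves the main result.

Finally, we consider networks on a given point set. The linear-size networks of~\cite{ACGLP} use Steiner points. Without Steiner points, the best bound we know of is $O(n^2\log\log n/\log n)$ edges~\cite{LM}. Section~\ref{sec:networks} reduces this to $O(n\log n)$.

\section{Background}

The work closest to ours is by Bahoo, Durocher, Mehrpour and Mondal~\cite{BDMM}. They proved that finding a rooted increasing-chord spanning tree of a drawing in the plane is NP-complete. They also proposed a reduction from 3SAT to the increasing-chord path problem, but could not bound its coordinates by a polynomial number of bits, and so left that problem open.

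Our reduction follows their logical scheme. The path spells out a truth assignment once for each clause, and lines perpendicular to very short edges force consecutive assignments to agree. The short edges go back to the ``cannons'' of~\cite{ACGLP}. Bahoo \etal\ also use auxiliary paths that cannot be extended, and they suggest dummy vertices as a possible way to remove crossings from their tree reduction. Three things are new here: a periodic placement of the clauses, in which the scale does not grow; a crossing at which a path cannot turn; and the completion to all pairs.

A path is \emph{angle-monotone} if its edge vectors lie in a common $90^\circ$ wedge. Such a path has increasing chords. Bonichon \etal~\cite{BBCKLV} recognize angle-monotone drawings in polynomial time, so our result separates the two notions unless $\mathrm{P}=\mathrm{NP}$. For the question of which abstract graphs have self-approaching drawings, see~\cite{ACGLP,NPR}.

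Dehkordi, Frati and Gudmundsson~\cite{DFG} constructed crossing-free increasing-chord networks with $O(n)$ Steiner points. For points in convex position they obtained $O(n\log n)$ edges without Steiner points. Lubiw and Mondal~\cite{LM} gave the subquadratic bound quoted above, with angle-monotone paths, and asked whether $O(n\log n)$ edges suffice. Theorem~\ref{thm:network} answers this question. Its proof is a backwards analysis of Delaunay graphs in the style of Clarkson and Shor~\cite{CS} and Seidel~\cite{Seidel}. Zhou, Cao and Zhang~\cite{ZCZ} use the same ingredients, namely the first point of a disk in an ordering and the sparsity of Delaunay graphs, for online hitting sets.

\section{Preliminaries}

A point $z$ is \emph{ahead of} the directed edge $uv$ if $\ip{v-u}{z-v}\ge0$, and \emph{strictly ahead} if the inequality is strict. The following characterization holds in every dimension.

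\begin{lemma}[\cite{IKL,ACGLP}]\label{lem:ahead}
A polygonal path $v_1,\dots,v_n$ is self-approaching if and only if $v_j$ is ahead of $v_{i-1}v_i$ for all $1<i<j\le n$.
\end{lemma}

In particular, a path $u,w,v$ has increasing chords exactly when $\ip{u-w}{v-w}\le0$. We call an increasing-chord path \emph{strict} if the inequalities of Lemma~\ref{lem:ahead} are strict in both directions. The lemma also shows that our decision problems lie in NP when coordinates are rational: one guesses a path for each required pair.

In the reductions, a rational number is \emph{small} if its numerator and denominator are bounded by a polynomial in the size of the input formula. A bounded number of arithmetic operations on small numbers gives a small number, and a nonzero small number is at least inverse polynomial in absolute value.

Points are in \emph{general position} if they are distinct, no three are collinear, and no three segments spanned by them share an interior point. A drawing is \emph{crossing-free} if its edges meet only at common endpoints.

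\begin{lemma}\label{lem:round}
Suppose we are given a small $\varepsilon>0$ and polynomially many points in the plane, not necessarily distinct, with small coordinates. Suppose three designated points among them are non-collinear and have integer coordinates. In polynomial time we can move each of the other points by at most $\varepsilon$ so that:
\begin{enumerate}
\item[(a)] the points are in general position, and their coordinates have a small common denominator;
\item[(b)] every nonzero value $\ip{z_1-z_2}{z_3-z_4}$ or $\det(z_1-z_2,z_3-z_4)$, where the $z_i$ are given points, keeps its sign.
\end{enumerate}
Strict increasing-chord paths remain so, paths that are not self-approaching remain so, and crossing-free drawings remain so.
\end{lemma}
\begin{proof}
The nonzero values in (b) are small, so (b) holds once $\varepsilon$ is decreased to a suitable inverse polynomial. Let $r$ be the number of points. Place them one at a time, starting with the designated three. A new point must avoid the lines through two placed points, and the lines through a placed point and a crossing of two segments spanned by placed points. There are fewer than $r^6$ such lines, so they cannot cover an $r^6\times r^6$ block of a grid. For a suitable polynomially bounded integer $Q$, the grid $Q^{-1}\mathbb{Z}^2$ has such a block within distance $\varepsilon$ of every point. This gives (a).

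The statements about paths follow from (b). For two disjoint segments, the vector between their closest points is either a difference of endpoints or perpendicular to one of the segments. Separation in this direction is expressed by four strict inequalities of type (b), so it survives. Edges with a common endpoint do not overlap, by (a).
\end{proof}

\section{Testing paths in three dimensions}\label{sec:test}

In this section we work in the real RAM. We use Chazelle's theorem~\cite{Chazelle}: given the boundaries of two convex polytopes in $\mathbb{R}^3$, their intersection and the convex hull of their union can be computed in linear time.

\begin{theorem}\label{thm:test}
Whether a polygonal path $v_1,\dots,v_n$ in $\mathbb{R}^3$ is self-approaching, or has increasing chords, can be decided in $O(n\log n)$ time.
\end{theorem}
\begin{proof}
Let $H_i$ be the half-space ahead of $v_{i-1}v_i$. We must check that $v_j\in H_i$ for all $2\le i\le j\le n$. To keep all polytopes full-dimensional, fix a tetrahedron $T$. The Minkowski sum $H_i+T$ is a half-space, and $v_j\in H_i$ if and only if $v_j+T\subseteq H_i+T$. Let $\Omega$ be a box containing every $v_j+T$. For an interval $I\subseteq\{2,\dots,n\}$ put
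\[
C_I=\operatorname{conv}\bigcup_{j\in I}(v_j+T),\qquad K_I=\Omega\cap\bigcap_{i\in I}(H_i+T).
\]
A recursive call on $I$ either detects a failing pair $i\le j$ in $I$, or returns $C_I$ and $K_I$. In the second case $K_I$ contains $v_{\max I}+T$. Both polytopes have complexity $O(|I|)$.

Singletons take constant time. Otherwise split $I$ into a first half $I'$ and a second half $I''$, and recurse. If neither call detects a failure, then $I$ contains a failing pair exactly when $C_{I''}\not\subseteq K_{I'}$. We test this by computing $C_{I''}\cap K_{I'}$ and comparing its volume with that of $C_{I''}$. If the test is passed, we return $\operatorname{conv}(C_{I'}\cup C_{I''})$ and $K_{I'}\cap K_{I''}$. These steps take $O(|I|)$ time, for a total of $O(n\log n)$. For increasing chords, test the reversed path as well.
\end{proof}

This matches the lower bound of~\cite{ACGLP} for algebraic computation trees.

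\section{Finding self-approaching paths in the plane}\label{sec:paths}

\begin{theorem}\label{thm:path}
Given a straight-line drawing in $\mathbb{R}^2$ and two vertices $s,t$, it is NP-complete to decide whether there is a self-approaching $st$-path, and it is NP-complete to decide whether there is an increasing-chord $st$-path. This holds even for crossing-free drawings with polynomially bounded integer coordinates.
\end{theorem}

The theorem follows from the next lemma by clearing denominators. The specific positions in (ii) will be used in Section~\ref{sec:recognition}.

\begin{lemma}\label{lem:core}
From a 3SAT formula $\varphi$ we can construct in polynomial time a crossing-free drawing $G_0$ with the following properties.
\begin{enumerate}
\item[(i)] The vertices are in general position, and their coordinates have a small common denominator.
\item[(ii)] The points $s=(-200,-30)$, $a=(-200,-1)$ and $t=(0,0)$ are vertices, and $a$ is the only neighbor of $s$. All other vertices lie within distance $1$ of $o=(-100,10)$.
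\item[(iii)] If $\varphi$ is satisfiable, $G_0$ has a strict increasing-chord $st$-path. Otherwise it has no self-approaching $st$-path.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi$ have variables $x_1,\dots,x_n$ and clauses $C_1,\dots,C_m$, with $m\ge2$. We place one short parabolic arc for each clause at the corners of a regular zigzag. Each arc is nearly tangent to the leg of the zigzag that arrives at it. A line from a point of one arc can therefore cut off a single chosen point of the next arc, while keeping the rest of the past and the future on their proper sides.

\paragraph{The sites.}
Put $N=2n$, $L=100N^3$ and $\beta_k=k^2/(2L)$. Let
\[
d_i=(2,(-1)^i),\qquad Z_1=(0,0),\qquad Z_{i+1}=Z_i+Ld_{i+1},
\]
and note that $d_{i+2}=d_i$. For $1\le i\le m$, \emph{stage} $i$ consists of the $N$ \emph{sites}
\[
p_{i,k}=Z_i+k\,d_i+\beta_k\,d_{i+1},\qquad k\in(-1)^i\{1,\dots,N\}.
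\]
We order sites lexicographically by $(i,k)$. The two sites of stage $i$ with $|k|\in\{2j-1,2j\}$ belong to the variable $x_j$. The one with $i+k$ even represents $x_j$, and the other represents $\neg x_j$. We call $(p_{i,k},p_{i+1,-k})$ a \emph{conflict}. Thus the conflicts are exactly the pairs of complementary literals in consecutive stages.

If $p$ precedes $q$, then $q-p=(X,Y)$ satisfies
\begin{equation}\label{eq:slope}
X\ge1,\qquad |Y|\le0.55X.
\end{equation}
Indeed, within a stage,
\begin{equation}\label{eq:same}
p_{i,l}-p_{i,k}=(l-k)\Bigl(d_i+\frac{l+k}{2L}\,d_{i+1}\Bigr),
\end{equation}
and $|l+k|/(2L)\le0.01$. Each coordinate of $p_{i,k}-Z_i$ is at most $2N+1\le L/100$ in absolute value. Hence sites in different stages give $X\ge1.98L$ and $|Y|\le1.02L$.

For $p=p_{i,k}$ define
\[
c_k=k+\beta_k-\frac1{4L},\qquad w_p=\Bigl(\frac{L+c_k}{4},\ (-1)^i\,\frac{L-c_k}{2}\Bigr).
\]
Then $\ip{w_p}{\xi d_i+\zeta d_{i+1}}=L\xi+c_k\zeta$. Since $|c_k|\le N+1\le L/200$, the vector $w_p$ points to the right, has length less than $L$, and has slope less than $2.1$ in absolute value. We claim that for every site $q\ne p$,
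\begin{equation}\label{eq:key}
\begin{aligned}
\ip{w_p}{q-p}&\le-\tfrac15 &&\text{if $q$ precedes $p$, or $(p,q)$ is a conflict,}\\
\ip{w_p}{q-p}&\ge\tfrac15 &&\text{otherwise.}
\end{aligned}
\end{equation}
Write $q=p_{j,l}$. There are three cases.
\begin{itemize}
\item If $j=i$, then by \eqref{eq:same} the product is $(l-k)\bigl(L+c_k(l+k)/(2L)\bigr)$. The second factor exceeds $L-1$.

\item If $j=i+1$, then $q-p=(\beta_l-k)d_i+(L+l-\beta_k)d_{i+1}$, and so
\[
\ip{w_p}{q-p}=\frac{(l+k)^2}{2}-\frac14+(c_k-k)l-c_k\beta_k.
\]
The last two terms together have absolute value at most $3N^3/(2L)=0.015$. The product is therefore below $-1/5$ when $l=-k$, and above $1/5$ for every other integer $l$.

\item If $j\notin\{i,i+1\}$, then $Z_j-Z_i=L(\xi d_i+\zeta d_{i+1})$, where $\xi$ is a nonzero integer with the sign of $j-i$, and $|\zeta|\le2|\xi|$. The two coefficients of $q-p$ differ from $L\xi$ and $L\zeta$ by at most $L/100$. Hence $q-p=\xi'd_i+\zeta'd_{i+1}$, where $\xi'$ has the sign of $j-i$, $|\xi'|\ge0.99L$ and $|\zeta'|\le3|\xi'|$. The term $L\xi'$ dominates $c_k\zeta'$, and \eqref{eq:key} follows.
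\end{itemize}

\paragraph{The skeleton.}
We now build a graph $H$.
\begin{enumerate}
\item For each clause $C_i$ and each literal $y$ of $C_i$, create a \emph{track}. It has one new vertex at every site of stage $i$ except the site of $\neg y$. These vertices form $n$ \emph{layers}, one per variable, ordered as their sites are. Join consecutive layers of the track completely.
\item Join the last layer of every track of stage $i$ completely to the first layer of every track of stage $i+1$.
\item Shrink and translate the picture so that all sites lie within distance $1/2$ of $o$. A shrinking factor of $10Lm$ suffices.
\item Join $a$ to the first layers of stage $1$, and $t$ to the last layers of stage $m$.
\item Apply Lemma~\ref{lem:round}, keeping $s,a,t$ fixed. Move each vertex by at most $1/(100L)$, measured in the units used before shrinking.
\end{enumerate}
Call the vertices of $H$ other than $a$ and $t$ \emph{inner}. They inherit the vectors $w_p$ and the conflicts of their sites. Call a path \emph{rightward} if its $x$-coordinate increases. The drawing $H$ has three properties.
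\begin{enumerate}
\item[(H1)] Every edge has slope in $(-0.6,0.6)$.
\item[(H2)] Let $p$ be an inner vertex, and let $q$ be another vertex of a rightward path through $p$. Then $\ip{w_p}{q-p}<0$ if $q$ precedes $p$ or $(p,q)$ is a conflict. Otherwise $\ip{w_p}{q-p}>0$.
\item[(H3)] There is a rightward path from $a$ to $t$ that contains no conflict if and only if $\varphi$ is satisfiable.
\end{enumerate}
For inner vertices, (H1) and (H2) follow from \eqref{eq:slope} and \eqref{eq:key}, since step~5 changes the products in \eqref{eq:key} by at most $1/50$. For $a$ and $t$, observe that if $|z-o|\le1$, then $z-a$ and $t-z$ point to the right with slopes at most $1/8$ in absolute value.

For (H3), a rightward path from $a$ to $t$ chooses, for each $i$, a literal of $C_i$ and an assignment that makes this literal true. All such choices are possible. The path contains no conflict exactly when all $m$ assignments are equal.

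\paragraph{Inserting short edges.}
The \emph{marked points} of $H$ are its vertices and its crossings. Each crossing lies on exactly two edges. It also lies on an edge between inner vertices, since $m\ge2$, and is therefore within distance $0.6$ of $o$. For $\eta>0$, define a drawing $G(\eta)$ as follows.
\begin{enumerate}
\item Replace each inner vertex $p$ by a \emph{cannon}, the edge from $p-\eta w_p$ to $p+\eta w_p$. The edges that reached $p$ from the left now end at $p-\eta w_p$. The others start at $p+\eta w_p$.
\item Make each crossing $z$ a vertex. Reroute each of its two edges through the vertices $z-\eta w$, $z$, $z+\eta w$. Here $w=(2,3)$ for the edge of larger slope, and $w=(2,-3)$ for the edge of smaller slope.
\item Add the edge $sa$.
\end{enumerate}
Apart from $sa$, the drawing consists of \emph{short} edges at marked points and \emph{long} edges between consecutive marked points.

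Every inner product or determinant of two differences of vertices is a polynomial in $\eta$ of degree at most two, with small coefficients. So we can compute a small $\eta_0>0$ such that each of them has constant sign on $(0,\eta_0]$, and such that the positions required in (ii) hold with room to spare. These signs determine which edges intersect and which paths are self-approaching. To prove such statements about $G(\eta_0)$, we may therefore take $\eta$ as close to $0$ as we like. In particular, we may assume that all edges other than $sa$ have slope less than $2.1$ in absolute value.

The drawing $G(\eta)$ is crossing-free. Pieces of $H$ that were disjoint stay disjoint, so only pieces with a common marked point need checking. At $a$ and $t$, the edges have distinct directions. At an inner vertex, the cannon runs from left to right, and the long edges at each of its ends have distinct directions and extend away from it in $x$. At a crossing $z$, consider the route that came from the edge of larger slope. To the right of $z$ it first rises to $6\eta$ above the other route, and then continues with the larger slope. So it stays above the other route up to the next marked point. The left side is symmetric.

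\paragraph{From a path to an assignment.}
Let $P$ be a self-approaching $st$-path in $G(\eta)$. It begins with $sa$. Consider any other edge, with left endpoint $u$ and right endpoint $v$. The vector $t-u$ points to the right and has slope at most $1/8$ in absolute value, so $\ip{v-u}{t-u}>0$. Thus $t$ is not ahead of $vu$, and $P$ is rightward from $a$ onward.

At a crossing, $P$ cannot change routes, because $\ip{(2,3)}{(2,-3)}<0$. Hence $P$ follows a rightward path of $H$. If this path contained a conflict $(p,q)$, then by (H2) the vertex $q-\eta w_q$ would not be ahead of the cannon at $p$. By (H3), $\varphi$ is satisfiable.

\paragraph{From an assignment to a path.}
Suppose that $\varphi$ is satisfiable, and take a path as in (H3). Let $a=z_0,z_1,\dots,z_r=t$ be the marked points on it. For $0<i<r$, let $w_i$ be the vector used at $z_i$ by the corresponding path $P$ of $G(\eta)$. Then
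\begin{align}
\ip{z_j-z_i}{z_l-z_k}&>0 &&\text{for $i<j$ and $k<l$,}\label{eq:long}\\
(j-i)\,\ip{w_i}{z_j-z_i}&>0 &&\text{for $0<i<r$ and $j\ne i$.}\label{eq:short}
\end{align}
Inequality \eqref{eq:long} follows from (H1). So does \eqref{eq:short} when $z_i$ is a crossing, because $2-3\cdot0.6>0$. When $z_i$ is an inner vertex, \eqref{eq:short} follows from (H2), using linearity along edges if $z_j$ is a crossing.

Consider a short edge of $P$ at $z_i$. A later vertex at the same marked point lies on the extension of this edge. The vertices at later marked points are strictly ahead by \eqref{eq:short}. Now consider the long edge from $z_{i-1}$ to $z_i$. The later vertices at $z_i$ are strictly ahead of it, because $\ip{z_i-z_{i-1}}{w_i}>0$. The vertices at later marked points are strictly ahead by \eqref{eq:long}. Conditions \eqref{eq:long} and \eqref{eq:short} are invariant under reversing the path and negating the $w_i$. So $P$ is a strict increasing-chord path from $a$ to $t$.

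It remains to prepend $s$. Every vertex after $a$ has $y>-1$, so it is strictly ahead of $sa$. For the reverse direction we need $\ip{v-u}{u-s}>0$ for each edge $uv$ of $P$. If $u=a$, this holds because $v$ is higher than $a$. Otherwise $u-s$ points to the right with slope in $(0,0.42)$, and $0.42\cdot2.1<1$.

Thus $G(\eta_0)$ satisfies (ii) and (iii). Applying Lemma~\ref{lem:round} with $s,a,t$ fixed gives $G_0$.
\end{proof}

\section{Recognizing self-approaching drawings}\label{sec:recognition}

We now prove the main theorem.

\begin{theorem}\label{thm:main}
It is NP-complete to decide whether a straight-line drawing in $\mathbb{R}^2$ is self-approaching, and it is NP-complete to decide whether it is increasing-chord. More precisely, it is NP-hard to distinguish increasing-chord drawings from drawings that are not self-approaching, even when the vertices are in general position and have polynomially bounded integer coordinates.
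\end{theorem}
\begin{proof}
We extend the drawing $G_0$ of Lemma~\ref{lem:core} to a drawing $G$ with two properties:
\begin{enumerate}
\item[(A)] every pair of vertices other than $\{s,t\}$ is joined by a strict increasing-chord path;
\item[(B)] every self-approaching path from $s$ to $t$ lies in $G_0$.
\end{enumerate}
If $\varphi$ is satisfiable, $G$ then has strict increasing-chord paths between all pairs. If not, it has no self-approaching $st$-path. Applying Lemma~\ref{lem:round} and clearing denominators will finish the proof. Before that final step we allow edges to overlap.

The extension consists of a polar grid centered at $t$ and two hubs. A path bound for $t$ cannot use the rings of the grid, and the rays alone lead nowhere.

\paragraph{The polar grid.}
Recall that $t$ is the origin. Let $U=V(G_0)\setminus\{s,t\}$ and $R=\{|u|:u\in U\}$. Every $u\in U$ satisfies $99<|u|<201$, and $|a|$ is the largest element of $R$. By general position, no two points of $U$ lie on a line through $t$.

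Choose a small $\delta\in(0,0.1)$ such that distinct elements of $R$ differ by more than $\delta$, and such that $\cos\theta<1-\delta$ for the angle $\theta$ between any two vectors of $U$. This is possible because the numbers $|u|^2$ and $\sin^2\theta$ are small, and $1-\cos\theta\ge\frac12\sin^2\theta$. Put $M=\lceil201/\delta\rceil$, and for $u\in U$ and $r\in R$ define
\[
u[r]=\frac{\lfloor Mr/|u|\rfloor}{M}\,u.
\]
This point has small coordinates, computable in polynomial time. We have $r-\delta<|u[r]|\le r$, and $u[r]=u$ when $r=|u|$. Let $W\supseteq U$ be the set of all these points. The points with a fixed $u$ form a \emph{ray}, along which they are distinct and ordered by $r$. The points with a fixed $r$ form a \emph{ring}. By (ii) of Lemma~\ref{lem:core},
\begin{equation}\label{eq:box}
W\subseteq\{(x,y): x<-90,\ -1\le y\le25\}.
\end{equation}
If $w$ and $w'$ are distinct points of the ring $r$, then
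\[
\ip{w}{w'}\le|w|\,r(1-\delta)\le|w|(r-\delta)<|w|^2,
\]
that is,
\begin{equation}\label{eq:ring}
\ip{w}{w'-w}<0.
\end{equation}

\paragraph{The drawing.}
Let $g=(-201,-10)$ and $h=(-50,-2)$. The vertex set of $G$ is $W\cup\{s,t,g,h\}$. Its edges are:
\begin{enumerate}
\item the edges of $G_0$;
\item all pairs in a common ray, and all pairs in a common ring;
\item all pairs formed by $g$ or $h$ and a point of $W$;
\item the edges $sg$, $gh$ and $ht$.
\end{enumerate}

\paragraph{Proof of (A).}
Two points of $W$ that are not adjacent can be written as $u[r]$ and $u'[r']$, with $u\ne u'$ and $r>r'$. Let $w=u[r']$, which is adjacent to both. The vector $u[r]-w$ is a positive multiple of $w$. By \eqref{eq:ring}, the path $u[r],w,u'[r']$ has an obtuse angle at $w$, as required.

For $v=(x,y)\in W\cup\{h\}$, use the path $s,g,v$. We have
\[
\ip{g-s}{v-g}=-x+20y-1,
\]
which is positive on $W$ by \eqref{eq:box}, and equals $9$ at $h$.

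For $v=(x,y)\in W\cup\{g\}$, use the path $t,h,v$. We have
\[
\ip{h-t}{v-h}=-50x-2y-2504,
\]
which is positive on $W$ by \eqref{eq:box}, and also at $g$. All remaining pairs other than $\{s,t\}$ are edges.

\paragraph{Proof of (B).}
Let $P$ be a self-approaching path from $s$ to $t$. The neighbors of $s$ are $g$ and $a$. Since $\ip{g-s}{t-g}=-1$, the first edge of $P$ is $sa$. The points ahead of $sa$ are those with $y\ge-1$, so $P$ avoids $g$ and $h$. By \eqref{eq:ring}, $t$ is not ahead of any ring edge in either direction, so $P$ uses no ring edge.

Only the edges of $G_0$ and the ray edges remain. In the graph that they form, each $u\in U$ separates the other points of its ray from the rest of the graph. A simple path from $s$ to $t$ cannot visit these points, so $P$ lies in $G_0$.
\end{proof}

By placing the drawings in a plane, we obtain Theorems~\ref{thm:path} and~\ref{thm:main} in $\mathbb{R}^d$ for every $d\ge2$.

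\section{Constructing networks without Steiner points}\label{sec:networks}

\begin{theorem}\label{thm:network}
Every set $P$ of $n$ points in the plane is the vertex set of a straight-line drawing with at most $6n\ln n$ edges in which any two vertices are joined by an angle-monotone, and hence increasing-chord, path of at most two edges. For paths of at most two edges, $\Omega(n\log n)$ edges are sometimes necessary.
\end{theorem}
\begin{proof}
For a finite point set $S$, let $\mathrm{Del}(S)$ join $p$ and $q$ whenever some closed disk meets $S$ in exactly $\{p,q\}$. This drawing is crossing-free, with no assumption of general position. By convexity, no edge contains a third point of $S$. If two edges have four distinct endpoints, write their disks as $f\le0$ and $f'\le0$, where both functions have the form $|z-c|^2-\rho^2$. The affine function $f-f'$ is negative on the first edge and positive on the second, so the edges are disjoint. Hence $\mathrm{Del}(S)$ has at most $3|S|$ edges.

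Take a uniformly random order $p_1,\dots,p_n$ of $P$. For $i<j$, join $p_i$ and $p_j$ if some closed disk contains both of them and none of $p_1,\dots,p_{i-1}$.

Given $s,t\in P$, let $c$ be the first point of $P$ in the closed disk with diameter $st$. By construction, $c$ is adjacent to every other point of $P$ in this disk. If $c\in\{s,t\}$, then $st$ is an edge. Otherwise $s,c,t$ is a path whose angle at $c$ is at least $90^\circ$, and so it is angle-monotone.

To count the edges, fix $i<j$ and condition on the set $S=\{p_1,\dots,p_i,p_j\}$. The pair $\{p_i,p_j\}$ is uniformly distributed among the pairs of $S$, and it is joined exactly when it is an edge of $\mathrm{Del}(S)$. This has probability at most $3(i+1)/\binom{i+1}{2}=6/i$. The expected number of edges is therefore at most
\[
\sum_{i=1}^{n-1}\frac{6(n-i)}{i}=6n\sum_{i=2}^{n}\frac1i\le6n\ln n,
\]
and some order achieves this bound.

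The lower bound is the standard argument for two-hop paths on a line (see~\cite{AS}). Take $n$ collinear points and split them into a left half and a right half. A self-approaching path on a line is monotone, so a path between two points of one half stays in that half. If each half contained a point with no edge to the other half, these two points would have no connecting path of at most two edges. So at least $\lfloor n/2\rfloor$ edges join the halves. Recursing in both halves gives $\Omega(n\log n)$.
\end{proof}

These paths can be found by local routing if each vertex knows the positions and ranks of its neighbors. A vertex $s$ that is not adjacent to $t$ forwards to its earliest neighbor in the disk with diameter $st$, and that neighbor is adjacent to $t$.

\section{Conclusions}

Finding self-approaching or increasing-chord paths, and recognizing drawings with either property, are strongly NP-complete in the plane. This settles the first open problem of~\cite{ACGLP} and the path problem left open in~\cite{BDMM}. We have not been able to answer the following questions.
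\begin{itemize}
\item The drawings of Theorem~\ref{thm:path} are crossing-free, but those of Theorem~\ref{thm:main} are not. Is recognition NP-complete for crossing-free drawings?
\item Theorem~\ref{thm:network} is optimal only for paths of at most two edges. If longer paths are allowed, does every planar point set have an increasing-chord, or at least a self-approaching, network with $O(n)$ edges and no Steiner points?
\end{itemize}

\end{document}
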